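\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\tint}{{\textstyle\int}}
\newcommand{\ldb}{\{\!\!\{}
\newcommand{\rdb}{\}\!\!\}}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Non-commutative Gelfand-Dickey and KP hierarchies]
{Poisson structures, symmetries and integrals of motion of the
non-commutative Gelfand-Dickey and KP hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Sole, Kac and Valeri obtained the non-commutative Gelfand-Dickey and KP hierarchies from a pair of double Poisson vertex algebra structures. We turn their existence theorem into a classification. For each single non-linear equation of the $N$-th Gelfand-Dickey hierarchy we find all integrals of motion, all symmetries, and all invariant double Poisson vertex algebra structures, local or not. These structures form one infinite-dimensional compatible family for each divisor $d>1$ of $N$, and up to a scalar exactly one of them is local. For the KP hierarchy we find all integrals of motion, all symmetries and all invariant local structures.
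\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We begin with the definitions of De Sole, Kac and Valeri \cite{DSKV}, which extend those of Van den Bergh \cite{VdB}. Let $\V$ be a unital associative algebra over $\C$ with a derivation $\partial$. By a \emph{bracket} we mean a linear map $\ldb-_\lambda-\rdb:\V\otimes\V\to\V^{\otimes2}((\lambda^{-1}))$ such that
\begin{gather*}
\ldb a_\lambda\partial b\rdb=(\lambda+\partial)\ldb a_\lambda b\rdb\,,\qquad
\ldb a_\lambda bc\rdb=\ldb a_\lambda b\rdb c+b\ldb a_\lambda c\rdb\,,\\
\ldb a_\lambda b\rdb=-\ldb b_{-\lambda-\partial}a\rdb^\sigma\,,
\end{gather*}
where $\sigma$ exchanges the two factors. It is \emph{local} if its values are polynomial in $\lambda$, and \emph{admissible} if
\begin{equation}\label{eq:adm}
\ldb a_\lambda\ldb b_\mu c\rdb\rdb_L\in\V^{\otimes3}_{\lambda,\mu}
:=\V^{\otimes3}[[\lambda^{-1},\mu^{-1},(\lambda+\mu)^{-1}]][\lambda,\mu]\,.
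\end{equation}
An admissible bracket makes $\V$ a double Poisson vertex algebra if, in the notation of \cite{DSKV},
\begin{equation}\label{eq:jac}
\ldb a_\lambda\ldb b_\mu c\rdb\rdb_L-\ldb b_\mu\ldb a_\lambda c\rdb\rdb_R
-\ldb\ldb a_\lambda b\rdb_{\lambda+\mu}c\rdb_L=0\,.
\end{equation}
We then call it a \emph{Poisson structure}.

The non-commutative Gelfand-Dickey (GD) and KP hierarchies live on the free differential algebras $\V$ generated by the coefficients of
\[
L=\cL^N=\partial^N+u_2\partial^{N-2}+\dots+u_N
\qquad\text{and}\qquad
\cL=\partial+\sum_{i\geq0}v_i\partial^{-i-1}\,,
\]
respectively. They consist of the commuting derivations $X_k(\cL)=[(\cL^k)_+,\cL]$, $k\geq1$. Put $h_k=\frac Nk\res\cL^k$. The integrability theorem of \cite{DSKV} provides two compatible Poisson structures $H$ and $K$ for which
\begin{equation}\label{eq:LM}
\{\tint h_k,-\}_H=\{\tint h_{k+N},-\}_K=X_k\,.
\end{equation}
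For KP there is such a pair for each $N\geq1$. More precisely, \eqref{eq:LM} is proved for an operator $L$ with an extra term $u_1\partial^{N-1}$, which all flows fix. On setting $u_1=0$ the structure $K$ stays local, while $H$ has to be replaced by its Dirac reduction. From now on $H$ denotes this reduction.

It is natural to ask whether \eqref{eq:LM} accounts for everything that the flows preserve. An \emph{integral of motion} of $X_k$ is an element of $\V/([\V,\V]+\partial\V)$ killed by $X_k$. A \emph{symmetry} is a derivation of $\V$ commuting with $\partial$ and $X_k$. A bracket is \emph{invariant} under $X_k$ if
\[
X_k\ldb a_\lambda b\rdb=\ldb X_k(a)_\lambda b\rdb+\ldb a_\lambda X_k(b)\rdb\,.
\]
Every local Poisson structure for which $X_k$ is Hamiltonian is invariant. So is $H$, because Dirac reduction by a constraint fixed by $X_k$ preserves invariance.

In the GD case we view brackets as matrix pseudodifferential operators and put $R=HK^{-1}$. For each divisor $d>1$ of $N$ we construct in Section \ref{sec:rec} an operator $R_d$. It is an $(N/d)$-th root of $R$ on a direct summand of rank $d-1$ and vanishes on a complement. Its powers $R_d^n$, $n\in\mathbb Z$, are taken on this summand, and $R_N=R$.

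\begin{theorem}\label{thm:GD}
Let $N\geq2$, and let $k\geq2$ be not divisible by $N$. Consider the single flow $X_k$ of the $N$-th GD hierarchy.
\begin{enumerate}[(a)]
\item Its invariant Poisson structures are exactly the operators
\[
g(R_d)K\,,\qquad d\mid N\,,\quad d>1\,,\quad g\in\C((z^{-1}))\,.
\]
Every invariant admissible bracket is one of them.
\item Its invariant local brackets are the scalar multiples of $K$.
\item Its symmetries are spanned by the $X_j$ and, if $k<N$, by the derivation $E$ with $E(L)=1$.
\item Its integrals of motion are spanned by $\tint1$ and the $\tint h_j$.
\end{enumerate}
\end{theorem}

The hypothesis on $k$ excludes only $X_1=\partial$ and the zero flows. The pencil of \cite{DSKV} is the case $d=N$, $g=\alpha+\beta z$. For fixed $d$ the structures form a vector space, so they are compatible. When $N$ is composite, the theorem shows in particular that the functions of $R$ do not give all of them.

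\begin{theorem}\label{thm:KP}
Consider the KP hierarchy.
\begin{enumerate}[(a)]
\item The non-zero local Poisson structures invariant under all $X_k$ correspond bijectively to the series $F'\in\C((z^{-1}))$ of degree $\geq0$. They are given by formula \eqref{eq:Prho} with
\[
\rho(p,q)=\frac1{F(p)-F(q)}\,,
\]
where the primitive $F$ may contain a term $c\log z$. All $X_k$ are Hamiltonian for each of these structures. Two of them are compatible only if they are proportional.
\item The common symmetries of the $X_k$ are spanned by the $X_j$. The common integrals of motion are spanned by $\tint1$ and the $\tint h_j$.
\end{enumerate}
\end{theorem}

The structures $K$ of \cite{DSKV} correspond to $F=z^N$. By the two theorems, neither hierarchy has a compatible pair of independent local Hamiltonian structures on $\V$, so the non-locality of $H$ cannot be avoided. In the commutative scalar case, by contrast, $H$ is local. We do not classify the non-local structures of the KP hierarchy.

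The closest earlier results concern $N=2$. The pair $H,K$ for the non-commutative KdV equation appears in \cite{OS}, and symmetries of one-component equations on free algebras were classified by Olver and Wang \cite{OW}. The non-local matrix brackets go back to Bilal \cite{Bil}. For commutative algebras, De Sole and Kac \cite{DSK} proved that the operators $R^nK$ are compatible non-local Poisson structures. For the Hamiltonian structures of the scalar KP hierarchy see \cite{Dic}, and see \cite{MM} for a centrally extended one. Later work on double Poisson vertex algebras treats functoriality \cite{BFM} and cohomology \cite{FV}. We know of no earlier classification of the Poisson structures of the non-commutative hierarchies.

We use the symbolic method \cite{GD,SW,OW,MN}, the idea of Zakharov and Schulman \cite{ZS} that invariants are constrained by resonant waves, and formal diagonalization \cite{MSY}. Two further observations drive the proof of Theorem \ref{thm:GD} in Section \ref{sec:GD}. First, the dispersion law of $X_k$, which can be degenerate at $L=\partial^N$, is non-degenerate at a generic operator with constant coefficients. Second, admissibility of an invariant bracket is equivalent to a condition on resonant triples of waves, whose solutions are supported on groups of roots of unity. In Section \ref{sec:KP} we show that every invariant local bracket of the KP hierarchy comes from an $r$-matrix through the dressing action (cf.\ \cite{STS}), and we solve the resulting Yang-Baxter equation.

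\section{Preliminaries on symbols and waves}\label{sec:pre}

\subsection{Symbols}

The \emph{degree} of a monomial is the number of its factors. We write $T^{[n]}$ for the part of degree $n$ of an object $T$; for a derivation this refers to its values on the generators. The \emph{weight} is $r$ for $u_r$, and $1$ for $\partial,\lambda,\mu$. We put
\[
\nu=\lambda+\mu\,,\qquad \mathbb K=\C((\lambda^{-1}))((\mu^{-1}))\supset\C_{\lambda,\mu}\,.
\]

Let $\epsilon_1,\epsilon_2,\dots$ be non-commuting letters, where words with a repeated letter are set to zero. Substitute for each generator a linear combination of the $\epsilon_ie^{\xi_ix}$, and let $\partial=d/dx$. The \emph{frequencies} $\xi_i$ are indeterminates. An element of degree $n$ is determined by the resulting coefficient of $\epsilon_1\cdots\epsilon_n$, called its \emph{symbol}.

We identify $a\otimes b$ with $a\theta b$, where $\theta$ is a further letter with $\partial\theta=\lambda\theta$. Likewise $a\otimes b\otimes c=a\theta_1b\theta_2c$, with frequencies $\lambda,\mu$. Then $\ldb a_\lambda-\rdb$ is the Hamiltonian vector field of $\tint a\theta$. Identity \eqref{eq:jac} is the part of the usual Jacobi identity for $\tint a\theta_1,\tint b\theta_2,\tint c\theta_3$ in which the letters have the cyclic order $\theta_1,\theta_2,\theta_3$.

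\subsection{Waves}

For a pair $(p,q)$ with frequency $\xi=p-q$, let
\[
s(p,q)=e^{px}\partial^{-1}e^{-qx}=e^{\xi x}(\partial-q)^{-1}\,.
\]
Given two pairs $(p_i,q_i)$, put $s_i=s(p_i,q_i)$ and
\[
s'=s(p_2+\xi_1,q_2)\,,\qquad s''=s(p_1,q_1-\xi_2)\,,\qquad\delta=p_2-q_1\,.
\]
The following operator is a truncation of the usual soliton dressing operator (cf.\ \cite{OkW}):
\[
S=1+\epsilon_1s_1+\epsilon_2s_2+\epsilon_1\epsilon_2\,s'/\delta+\dots\,.
\]
In this subsection the dots stand for the $\epsilon_2\epsilon_1$ term, obtained by exchanging the indices.

\begin{lemma}\label{lem:S}
For a polynomial $\phi$, let $D_\phi$ be the derivation which multiplies $\epsilon_i$ by $\phi_i=\phi(p_i)-\phi(q_i)$. Then
\[
-(S\phi(\partial)S^{-1})_-=D_\phi(S)S^{-1}
=\phi_1\epsilon_1s_1+\phi_2\epsilon_2s_2+\epsilon_1\epsilon_2\frac{\phi_2s'+\phi_1s''}{\delta}+\dots\,.
\]
\end{lemma}
\begin{proof}
For $s=s(p,q)$ we have $(\phi(\partial)s)_-=\phi(p)s$ and $(s\phi(\partial))_-=\phi(q)s$. Dividing $\phi(\partial)$ by $(\partial-q_1)(\partial-p_2)$ with remainder gives
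\[
(s_1\phi(\partial)s_2)_-=(\phi(p_2)s'-\phi(q_1)s'')/\delta\,.
\]
The case $\phi=1$ shows that $S^{-1}=1-\epsilon_1s_1-\epsilon_2s_2-\epsilon_1\epsilon_2s''/\delta-\dots$. Both equalities follow by multiplying out.
\end{proof}

In the GD case fix a polynomial $L_0(z)=z^N+c_2z^{N-2}+\dots+c_N$, and call a pair $p\neq q$ a \emph{wave} if $L_0(p)=L_0(q)$. In the KP case let $N=1$, $L_0(z)=z$, and call every pair $p\neq q$ a wave. Put
\[
B_k=(L_0^{k/N})_+\,,\qquad\omega_k(p,q)=B_k(p)-B_k(q)\,,\qquad w(p,q)=[s(p,q),L_0(\partial)]\,.
\]
For two waves, with $w_i=w(p_i,q_i)$, consider
\begin{equation}\label{eq:family}
SL_0(\partial)S^{-1}=L_0(\partial)+\epsilon_1w_1+\epsilon_2w_2+\epsilon_1\epsilon_2w_{12}+\dots\,.
\end{equation}
By Lemma \ref{lem:S}, this operator is differential in the GD case, and in both cases $X_k$ acts on it as $D_{B_k}$. Since $w_{12}=[s',L_0(\partial)]/\delta-w_1s_2$,
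\begin{equation}\label{eq:pole}
\delta\,w_{12}\ \text{ has polynomial coefficients, and equals }\ w(p_1,q_2)\ \text{ at }\ \delta=0\,.
\end{equation}

The vector $w(p,q)$ is an eigenvector, with eigenvalue $\omega_k(p,q)$, of the linearization of $X_k$ at $L_0$. In the GD case
\[
w(p,q)=e^{\xi x}\,\frac{L_0(\partial)-L_0(\partial+\xi)}{\partial-q}\,.
\]
Hence there are $N-1$ waves of a generic frequency $\xi$, and they give a basis of the tangent vectors of this frequency. For $L_0=z^N$ they are
\begin{equation}\label{eq:zeta}
q=\frac{\xi}{\zeta-1}\,,\qquad p=\zeta q\,,\qquad\zeta^N=1\,,\ \zeta\neq1\,,
\end{equation}
and the eigenvalues $\omega_2=\frac{\zeta+1}{\zeta-1}\xi^2$ are distinct.

\begin{lemma}\label{lem:eigen}
Let $L_0=z^N$, $N\geq1$. An eigenvector of the linearized $X_2$ with non-zero frequency is proportional to some $w(p,q)$. For $n\geq2$ generic waves, the linearized flows have no common eigenvector with eigenvalues $\sum_{i=1}^n(p_i^k-q_i^k)$, $k\geq1$.
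\end{lemma}
\begin{proof}
For GD the first claim has just been shown. For KP the linearized $X_2$ sends $e^{\xi x}a(\partial)$ to $e^{\xi x}((2\xi\partial+\xi^2)a(\partial))_-$, so an eigenvector has $a(z)=c/(z-q)$. For a common eigenvector $w(p,q)$, equality of all power sums would give the equality of multisets $\{p_1,\dots,p_n,q\}=\{q_1,\dots,q_n,p\}$. This is impossible, since $p_1$ and $p_2$ differ from all the $q_i$.
\end{proof}

\section{The non-commutative Gelfand-Dickey equations}\label{sec:GD}

Let $\mathcal E$ be the ring of square matrices of size $N-1$ over $(\V\otimes\V^{op})((\partial^{-1}))$. A bracket is the same as a skewadjoint $P\in\mathcal E$, with $P_{sr}(\lambda)=\ldb u_r{}_\lambda u_s\rdb$ \cite{DSKV}. It is invariant under $X$ if and only if $X(P)=X'P+PX'^\dagger$, where $X'$ is the Frechet derivative. We call $T\in\mathcal E$ a \emph{recursion operator} for $X$ if $X(T)=[X',T]$.

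Represent a covector by an operator $Y$ of negative order, paired with tangent vectors by $\tint\res$. The brackets of \cite{DSKV} are then the Adler maps
\begin{equation}\label{eq:HK}
K(Y)=[L,Y]_+\,,\qquad H(Y)=(LY)_+L-L(YL)_+\,.
\end{equation}
The coefficient of $\partial^{-N}$ in $Y$ does not affect the covector, and Dirac reduction fixes it by $\res[L,Y]=0$. At $L=\partial^N$, for a wave $(p,q)$, we get
\begin{equation}\label{eq:HK0}
K^{[0]}s(p,q)=-w(p,q)\,,\qquad H^{[0]}s(p,q)=-q^Nw(p,q)\,.
\end{equation}
The entries $H_{sr}$ and $K_{sr}$ are homogeneous of weights $r+s-1$ and $r+s-1-N$. As $K^{[0]}$ is invertible, so is $K$, by a geometric series. A bracket $P$ is invariant if and only if $PK^{-1}$ is a recursion operator.

\subsection{Non-degeneracy of the dispersion law}

The substitution $u_r\mapsto c_r+u_r$ is an automorphism of $\V$. So we may expand by degree around any $L_0$, and the $X_j$ have no term of degree $0$.

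\begin{lemma}\label{lem:generic}
Let $k\geq2$ and $N\nmid k$. There is an $L_0$ for which the $N-1$ branches of $\omega_k$, as functions of $\xi$, are distinct and not affine.
\end{lemma}
\begin{proof}
For $N=2$ take $L_0=z^2$. Let $N\geq3$, put $\kappa=L_0(z)^{1/N}$, and write
\[
z=z(\kappa)=\kappa+a_1\kappa^{-1}+a_2\kappa^{-2}+\dots\,,\qquad
B_k=\kappa^k+b_1\kappa^{-1}+b_2\kappa^{-2}+\dots\,.
\]
Here $a_1=-c_2/N$, $a_2=-c_3/N$, and $-b_1,-b_2$ are the coefficients of $z^{-1},z^{-2}$ in $L_0^{k/N}$. Since $k/N\notin\mathbb Z$, every monomial $c_2^ic_3^j$ of weight $k+1$ occurs in $b_1$, and every one of weight $k+2$ occurs in $b_2$. So we can choose $L_0$ with $a_1a_2b_1b_2\neq0$.

The branches at $\xi=\infty$ are $p=z(\zeta\kappa)$, $q=z(\kappa)$, with $\zeta$ as in \eqref{eq:zeta}. Put $e_j=(\zeta^{-j}-1)(\zeta-1)^j$. Then $(\zeta-1)\kappa=\xi-a_1e_1\xi^{-1}-a_2e_2\xi^{-2}+\dots$, and
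\begin{align*}
\omega_k={}&\frac{\zeta^k-1}{(\zeta-1)^k}\Big(\xi^k-ka_1e_1\xi^{k-2}-ka_2e_2\xi^{k-3}+O(\xi^{k-4})\Big)\\
&+b_1e_1\xi^{-1}+b_2e_2\xi^{-2}+O(\xi^{-3})\,.
\end{align*}
This is never affine, since $e_1\neq0$. For $k=2$ the coefficient of $\xi^2$ determines $\zeta$. For $k\geq3$, whether or not $\zeta^k=1$, the expansion determines $e_1=2-\zeta-\zeta^{-1}$ and $e_2/e_1=\zeta-\zeta^{-1}$, hence $\zeta$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Expand around an $L_0$ for which no branch of $\omega_k$ is affine. Then the following objects vanish:
\begin{enumerate}[(a)]
\item a symmetry $Z$ of $X_k$ with $Z^{[0]}=Z^{[1]}=0$;
\item a recursion operator $T$ for $X_k$ with $T^{[0]}=0$;
\item the left-hand side of \eqref{eq:jac}, for an admissible bracket invariant under $X_k$.
\end{enumerate}
In particular this holds for $L_0=z^N$ and $k=N+1$.
\end{lemma}
\begin{proof}
The expression in (c) is invariant. It is sesquilinear and obeys a Leibniz rule in each argument; the computation of \cite{DSKV} for local brackets applies in $\V^{\otimes3}_{\lambda,\mu}$. So all three objects are determined by finitely many values on generators.

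Let $n$ be the lowest degree occurring in these values. The part of degree $n$ is invariant under $X_k^{[1]}$. For each arrangement of the letters, its symbols form a finite column over the domain $\mathbb K[[\xi_1,\dots,\xi_n]]$. Invariance says that this column is killed by a square matrix of polynomials in the frequencies. In the bases of waves and their duals, the matrix is diagonal, with entries
\begin{equation}\label{eq:Omega}
\Omega_k=\sum_{i=1}^l\omega_k(p_i,q_i)\,.
\end{equation}
There is one wave for each letter and one for the output, the latter with $p$ and $q$ exchanged. Thus $l=n+1,n+2,n+3$ in the three cases, and the only relation between the frequencies is $\xi_1+\dots+\xi_l=0$. By assumption $l\geq3$. Eliminating $\xi_l$, we get $\partial^2\Omega_k/\partial\xi_1\partial\xi_2=\omega_k''(\xi_l)\neq0$. So the determinant is non-zero and the column vanishes.
\end{proof}

Unless stated otherwise, from now on we expand around $L_0=z^N$.

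\subsection{Recursion operators}\label{sec:rec}

Let $f=(f_\zeta)$ be a family of series in $\C((q^{-1}))$, indexed by the roots \eqref{eq:zeta}. We regard it as a function of a wave: $f(\zeta q,q)=f_\zeta(q)$.

\begin{proposition}\label{prop:rec}
For each $f$ there is a unique recursion operator $T_f$ of the whole hierarchy with $T_f^{[0]}w(p,q)=f(p,q)w(p,q)$. These operators commute. If $k\geq2$ and $N\nmid k$, every recursion operator for $X_k$ is one of them. The operator $T_fK$ is skewadjoint if and only if $f(p,q)=f(q,p)$.
\end{proposition}
\begin{proof}
Let $T$ be a recursion operator for $X_k$, and expand it around the $L_0$ of Lemma \ref{lem:generic}. Then $T^{[0]}$ commutes with $X_k^{[1]}$, which has simple spectrum, so it commutes with all $X_j^{[1]}$. Hence $X_j(T)-[X_j',T]$ is a recursion operator for $X_k$ with no term of degree $0$. It vanishes by Lemma \ref{lem:rigid}, so $T$ is a recursion operator for every $X_j$.

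Now expand around $z^N$. The term $T^{[0]}$ commutes with $X_2^{[1]}$, so it is diagonal on waves. It determines $T$ by Lemma \ref{lem:rigid}. Applied to a commutator, the same lemma shows that any two recursion operators commute.

To prove existence, let $C$ be the matrix over $\C[\partial^{\pm1}]$ whose columns are the vectors $w(p,q)$, with $\xi$ replaced by $\partial$. By homogeneity $A=C^{-1}X_2'C$ has leading term $\Lambda_0\partial^2$, where $\Lambda_0$ is diagonal with distinct entries $\frac{\zeta+1}{\zeta-1}$. We solve
\[
AG-G\Lambda=X_2(G)\,,\qquad G=1+\sum_{n\geq1}G_n\partial^{-n}\,,\quad\Lambda=\sum_{n\geq0}\Lambda_n\partial^{2-n}\,,
\]
with $G_n$ off-diagonal and $\Lambda_n$ diagonal. This is possible because the coefficient of $\partial^{2-n}$ expresses $[\Lambda_0,G_n]-\Lambda_n$ through earlier terms. The solution is homogeneous. Conjugating the diagonal matrix units by $CG$ gives idempotents $\Pi_\zeta$ which are recursion operators for $X_2$. If $N\geq3$ they are recursion operators for all $X_j$ by the first paragraph, and if $N=2$ then $\Pi_{-1}=1$.

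The ring $\Pi_\zeta\mathcal E\Pi_\zeta$ is isomorphic to $(\V\otimes\V^{op})((\partial^{-1}))$. In it, $\Pi_\zeta R$ has leading term $(\partial/(\zeta-1))^N$ by \eqref{eq:HK0}. Let $Q_\zeta$ be its $N$-th root with leading term $\partial/(\zeta-1)$. The element $W=X_j(Q_\zeta)-[X_j',Q_\zeta]$ of this ring satisfies $\sum_iQ_\zeta^iWQ_\zeta^{N-1-i}=0$, and the leading coefficient shows that $W=0$. We can therefore take $T_f=\sum_\zeta f_\zeta(Q_\zeta)$.

Finally, $-(T_fK)^\dagger$ is invariant, so it equals $T_{\bar f}K$ for some $\bar f$. For waves of opposite frequencies, $\tint\res w(p,q)s(p',q')$ vanishes unless $(p',q')=(q,p)$. With \eqref{eq:HK0} this gives $\bar f(p,q)=f(q,p)$.
\end{proof}

The operators of Theorem \ref{thm:GD} are
\[
R_d^n=\sum_{\zeta^d=1,\ \zeta\neq1}Q_\zeta^{dn}\,,\qquad n\in\mathbb Z\,,\qquad\text{where }Q_\zeta^0=\Pi_\zeta\,.
\]

\subsection{Admissibility}

Let $w_1,w_2$ come from waves of frequencies $\lambda,\mu$. We write $T^{[1]}(w_1)w_2$ for the coefficient of $\epsilon_1\epsilon_2$ in $T(\epsilon_2w_2)$, evaluated at $L=\partial^N+\epsilon_1w_1$.

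\begin{lemma}\label{lem:three}
The entries of $T_f^{[1]}(w_1)w_2$ lie in $\C_{\lambda,\mu}$ if $\zeta_1\zeta_2=1$. Otherwise they lie there if and only if $f(q,r)=f(p,r)$ for $q=\zeta_2r$, $p=\zeta_1q$.
\end{lemma}
\begin{proof}
The part $\tau$ of \eqref{eq:family} which contains $\epsilon_2$ solves the hierarchy linearized along $\partial^N+\epsilon_1w_1$. So does $T_f\tau-f(p_2,q_2)\tau$, in which every word contains both letters. It vanishes by Lemma \ref{lem:eigen}. Thus
\[
T_f^{[1]}(w_1)w_2=\big(f(p_2,q_2)-T_f^{[0]}(\nu)\big)w_{12}\,.
\]
By \eqref{eq:pole}, the right-hand side has entries in $\delta^{-1}\C_{\lambda,\mu}$, where
$\delta=\frac{\zeta_2\mu}{\zeta_2-1}-\frac{\lambda}{\zeta_1-1}$.
If $\zeta_1\zeta_2=1$, then $\delta$ is proportional to the unit $\nu$. Otherwise $\lambda,\mu,\nu$ restrict to non-zero multiples of $r=q_2$ on the line $\delta=0$, and restriction identifies $\C_{\lambda,\mu}/(\delta)$ with $\C((r^{-1}))$. By \eqref{eq:pole}, the numerator restricts to $(f(q,r)-f(p,r))w(p,r)$.
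\end{proof}

\begin{proposition}\label{prop:nec}
If the bracket $P=T_fK$ is admissible, then $P=g(R_d)K$ for some $d$ and $g$.
\end{proposition}
\begin{proof}
On generators, the part of degree $0$ of \eqref{eq:adm} is $P^{[1]}(P^{[0]}Y_1)Y_2$, for covectors $Y_1,Y_2$ of frequencies $\lambda,\mu$. We have $P^{[1]}=T_f^{[1]}K^{[0]}+T_f^{[0]}K^{[1]}$, and the second summand contributes elements of $\C_{\lambda,\mu}$. Taking $Y_i=s(p_i,q_i)$, we see that $f(p_1,q_1)T_f^{[1]}(w_1)w_2$ has entries in $\C_{\lambda,\mu}$. The factor $f(p_1,q_1)\in\C((\lambda^{-1}))$ is zero or a unit. So Lemma \ref{lem:three} gives
\begin{equation}\label{eq:triple}
f(p,q)\big(f(q,r)-f(p,r)\big)=0
\end{equation}
for distinct $p,q,r$ with $p^N=q^N=r^N$.

Let $\Gamma=\{1\}\cup\{\zeta\mid f_\zeta\neq0\}$. By \eqref{eq:triple} it is closed under multiplication, so it is the group of $d$-th roots of unity for some $d\mid N$. We may assume that $d>1$. By \eqref{eq:triple} again, all non-zero $f_\zeta$ coincide. The symmetry of $f$ says that their common value is invariant under $q\mapsto\zeta q$, $\zeta\in\Gamma$. Hence it is $g(q^d)$ for some $g$.
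\end{proof}

For the converse we have to control all degrees. Fix $d$ and put $\Pi=R_d^0$. For $T\in\mathcal E$, let $T'(\tau)$ be the derivative of $T$ in the direction $\tau$. For vectors $\tau_i$ containing $\theta_i$, define
\[
\dot T(\tau_1,\tau_2)=T'(\Pi\tau_1)\tau_2\,,
\]
keeping only the words in which $\theta_1$ precedes $\theta_2$. Call $T$ \emph{good} if the entries of $\dot T$ lie in $\V^{\otimes3}_{\lambda,\mu}$. This space is stable under composition with pseudodifferential operators in either argument and in the output. Differential operators are good, and by the Leibniz rule so are products and inverses of good operators. In particular $K$, $H$ and $R$ are good.

\begin{lemma}\label{lem:good}
The operators $T=R_d^{\pm1}$ are good.
\end{lemma}
\begin{proof}
Expand the entries of $\dot T$ in the monomials of $\V^{\otimes3}$. The coefficients are homogeneous elements of $\mathbb K$.

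\emph{Step 1: all coefficients lie in $\mathcal O=\C[\lambda^{\pm1},\mu^{\pm1},\nu^{-1}]$.} In degree $0$ this follows from Lemma \ref{lem:three}, because only waves with $\zeta_1^d=1$ occur in the first argument. Differentiate the identity $X_j(T)=[X_j',T]$ and use the invariance of $\Pi$. The Lie derivative of $\dot T$ along $X_j$ is found to be
\[
X_j''(\Pi\tau_1,T\tau_2)-T\,X_j''(\Pi\tau_1,\tau_2)\,,
\]
whose coefficients lie in $\mathcal O$. The Lie derivative acts on coefficients by differentiation and multiplication by polynomials, and these operations preserve $\mathcal O$.

Suppose that $n\geq1$ is the lowest degree in which $\dot T$ is non-zero modulo $\mathcal O$. Its symbols in this degree lie in $M=(\mathbb K/\mathcal O)[[\xi_1,\dots,\xi_n]]$. Passing to the bases of waves loses nothing, since the determinants of the base changes are monomials in the frequencies and act injectively on $M$. So some non-zero element of $M$ is killed by all the $\Omega_j$ of \eqref{eq:Omega}, with $l=n+3$. It is therefore killed by $\sum_{i=1}^{n+3}(\phi(p_i)-\phi(q_i))$ for every $\phi\in\mathcal O[\xi_1,\dots,\xi_n][z]$. The last three waves have frequencies $\lambda$, $\mu$ and $-\nu-\xi_1-\dots-\xi_n$. Choose
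\[
\phi(z)=z\prod_{i=n+1}^{n+3}(z-p_i)(z-q_i)\,.
\]
The sum then equals $c\lambda^2\mu^2\nu^2(\xi_1+\dots+\xi_n)$, with $c\neq0$, plus terms of higher order in the $\xi_i$. It acts injectively on $M$, a contradiction.

\emph{Step 2: the coefficients of the monomials of weight $m$ have poles of order at most $m+m_0$ along $\lambda=0$, $\mu=0$ and $\nu=0$, with $m_0$ independent of $m$.} In the definition of $\dot T$, negative powers of $\lambda$ come only from $\Pi(\lambda)$, whose entries are homogeneous. This gives the bound along $\lambda=0$.

For the other two lines we use $[R,T]=0$, which gives
\[
R\dot T-\dot TR=T\dot R-\dot RT\,.
\]
The right-hand side has homogeneous entries in $\V^{\otimes3}_{\lambda,\mu}$, so it satisfies a bound of the required form. The entries of $R$ have weights $N+r-s>0$. Hence a term of the composition with $R$ which raises the weight of a monomial by $i$ raises the order of the poles along $\mu=0$ and $\nu=0$ by at most $i$. The part of the left-hand side which preserves the weight is the map
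\[
W\mapsto R^{[0]}(\nu)W-WR^{[0]}(\mu)\,.
\]
It has polynomial entries, and its determinant
$\prod_{\zeta,\zeta'}\big((\zeta-1)^{-N}\nu^N-(\zeta'-1)^{-N}\mu^N\big)$
is prime to $\mu\nu$. The bound follows by induction on $m$.

A coefficient in weight $m$ is homogeneous of degree $-m+O(1)$. By Step 2 and partial fractions, it is a combination of monomials $\lambda^a\mu^b\nu^c$ with $a,b,c$ bounded above independently of $m$. Hence $T$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GD}(a)]
By Propositions \ref{prop:rec} and \ref{prop:nec}, every invariant admissible bracket is of the form $P=g(R_d)K$, and every such $P$ is an invariant bracket. All powers of $R_d$ are good by Lemma \ref{lem:good}. For $T=R_d^{-1}$, the dot derivative of $T^n$ is $\sum_{i+j=n-1}T^i\dot TT^j$. Here the exponents of $\lambda,\mu,\nu$ are bounded above uniformly in $n$, and their sum tends to $-\infty$ with $n$. So the series $g(R_d)$ is good, and hence so is $P$.

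Since $P=\Pi P$, the left-hand side of \eqref{eq:adm} on generators is $\dot P(PY_1,Y_2)$. Thus \eqref{eq:adm} holds on generators, and by the Leibniz rules it holds on $\V$. The Jacobi identity follows from Lemma \ref{lem:rigid}(c).
\end{proof}

\subsection{Local brackets}

\begin{proof}[Proof of Theorem \ref{thm:GD}(b)]
Let $P=T_fK$ be local. Then $P+cK$ is local, hence admissible, for every $c\in\C$. Choose $c$ so that no $f_\zeta+c$ vanishes. Proposition \ref{prop:nec} then has $d=N$, and so $P=g(R)K$ for some $g$. Each weight component of $P$ is local. It remains to show that $R^nK$ is not local for $n\neq0$.

For $n<0$ its entries have negative weights $r+s-1+(n-1)N$, so it is not local. By \eqref{eq:HK} we have $E(H)=K$ and $E(K)=0$, whence $E(R^nK)=nR^{n-1}K$. If $R^nK$ were local for some $n\geq1$, then $H$ would be local. But \eqref{eq:HK} shows that the part of degree $2$ of $\ldb u_2{}_\lambda u_2\rdb_H$ is $\frac1N[u_2,\partial^{-1}[u_2,\theta]]$.
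\end{proof}

\subsection{Symmetries and integrals of motion}

\begin{lemma}\label{lem:const}
Let $k\geq2$, $N\nmid k$, and let $\psi(\partial)$ be the value of a symmetry $Z$ of $X_k$ at an arbitrary $L_0$. If $\psi\neq0$, then $\psi$ is constant and $k<N$.
\end{lemma}
\begin{proof}
The part of degree $1$ of $[X_k,Z]=0$ says that the derivative of $X_k^{[1]}$, as $L_0$ moves in the direction $\psi$, is a commutator with $X_k^{[1]}$. Taking diagonal entries in the basis of waves, we see that the derivative of $\omega_k$ at fixed $\xi$ vanishes. With $\chi=\frac kN(L_0^{k/N-1}\psi)_+$, this derivative is
\[
\chi(p)-\chi(q)-\big(B_k'(p)-B_k'(q)\big)\frac{\psi(p)-\psi(q)}{L_0'(p)-L_0'(q)}\,.
\]
Normalize $\psi=z^e+\dots$, where $0\leq e\leq N-2$, and take a branch on which $p/q$ tends to a primitive root $\zeta$. The coefficient of $q^{k+e-N}$, multiplied by $N(\zeta^{-1}-1)/k$, is
\[
(\zeta^k-1)(\zeta^{-1}-\zeta^e)\ \text{ if }k+e\geq N\,,\qquad
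-(\zeta^{k-1}-1)(\zeta^e-1)\ \text{ if }k+e<N\,.
\]
It vanishes only if $k<N$ and $e=0$.
\end{proof}

\begin{lemma}\label{lem:cocycle}In the GD or the KP case, let $Z$ commute with all $X_j$, and suppose that $Z^{[0]}=0$. Then $Z^{[1]}w(p,q)=f(p,q)w(p,q)$ with $f$ polynomial, and $f(p,r)=f(p,q)+f(q,r)$ whenever all three pairs are waves.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:eigen}, $Z^{[1]}$ is diagonal on waves. For GD the $f_\zeta$ are Laurent polynomials which are eigenvalues of a polynomial matrix, so they are polynomials. For KP, $f(p,q)e^{\xi x}=\res Z^{[1]}s(p,q)$.

Put $f_i=f(p_i,q_i)$. From the value of $Z$ on the family \eqref{eq:family}, subtract the derivative of the family under $\epsilon_i\mapsto f_i\epsilon_i$. The difference solves the linearized hierarchy and involves only words of length $2$, so it vanishes by Lemma \ref{lem:eigen}. Thus
$Z^{[2]}(w_1,w_2)=(f_1+f_2-Z^{[1]})w_{12}$.
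The left-hand side is polynomial. Multiply by $\delta$, set $\delta=0$ and use \eqref{eq:pole}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GD}(c),(d)]
If $k<N$, then $E$ is a symmetry, because $(L^{k/N})_+$ does not involve $u_N$. Let $Z$ be any symmetry, expanded around the $L_0$ of Lemma \ref{lem:generic}. By Lemma \ref{lem:const}, after subtracting a multiple of $E$ if $k<N$, we have $Z^{[0]}=0$. As in Proposition \ref{prop:rec}, $[X_j,Z]$ has no terms of degree $\leq1$, so it vanishes for all $j$.

Now expand around $z^N$. Lemma \ref{lem:const} for $X_{N+1}$ gives $Z^{[0]}=0$, so Lemma \ref{lem:cocycle} applies. We claim that $f(p,q)+f(q,p)=0$. For $N\geq3$, add the relation of Lemma \ref{lem:cocycle} to the one with $p$ and $q$ exchanged. For $N=2$, the Lie derivative of $K$ along $Z$ is an invariant local bracket, so $f(p,q)+f(q,p)$ is constant by (b). This constant comes from the component of $Z$ of weight $0$, which is a symmetry of the form $u_2\mapsto cu_2$. As $X_3$ is non-linear, $c=0$.

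It follows that $f(p,q)=\psi(p)-\psi(q)$ for the polynomial
\[
\psi(p)=\frac1N\sum_{\zeta\neq1}f(p,\zeta p)=\sum_j\psi_jp^j\,.
\]
By Lemma \ref{lem:rigid}, $Z=\sum_{j\geq1}\psi_jX_j$. This proves (c).

Let $I$ be an integral of motion. Then $\{I,-\}_K$ is a symmetry, and it vanishes at $L=\partial^N$ by \eqref{eq:HK}. By (c) and \eqref{eq:LM}, after subtracting a combination of the $\tint h_j$ we have $\{I,-\}_K=0$. The functionals $\tint h_1,\dots,\tint h_{N-1}$ also have this property \cite{DSKV}, and their linear parts are $\tint u_2,\dots,\tint u_N$. So we may assume that the lowest term $I^{[n]}$ has $n\geq2$. Its variational derivative is killed by $K^{[0]}$, a matrix over $\C[\partial]$ with non-zero determinant. Therefore the variational derivative vanishes, and $I^{[n]}=0$ by Euler's formula. Hence $I=0$.
\end{proof}

\begin{example}
For $N=2$ put $u=u_2$, $A_u(a)=ua+au$ and $C_u(a)=ua-au$. Then $K=2\partial$ and
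\[
R=\tfrac14\big(\partial^2+A_u+\partial A_u\partial^{-1}+C_u\partial^{-1}C_u\partial^{-1}\big)\,.
\]
The Poisson structures preserved by the equation $4u_t=u'''+3uu'+3u'u$ are the $g(R)\partial$. For $N=4$ there is, besides the family $g(R)K$, the family $g(R_2)K$ of rank one. The image of its part of degree $0$ is spanned by $(2,2\lambda,\lambda^2)^t$.
\end{example}

\section{The non-commutative KP hierarchy}\label{sec:KP}

Write $\cL=\partial+U$. Covectors are now differential operators $Y$, paired with tangent vectors by $\Tr=\tint\res$. On symbols, $\Tr$ takes the coefficients of the cyclic words in the residue, with the total frequency set to zero. We allow coefficients which are rational in the frequencies. Then $\ad\cL$ is invertible on operators linear in $\theta$, and so is the change of variable
\[
Y\mapsto\nabla=[\cL,Y]_+\,.
\]
We encode a bracket $P$ by the skewsymmetric form $\beta(\nabla_1,\nabla_2)=\Tr(P(Y_1)Y_2)$, where $Y_a$ is linear in a letter $\theta_a$ of frequency $\lambda_a$.

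Write a tangent vector as $[\cL,\eta]$ with $\eta$ of negative order. Its pairing with $Y$ is $-\Tr(\eta\nabla)$, and the linearized flow is $d\eta/dt_k=[(\cL^k)_+,\eta]_-$. So $P$ is invariant if and only if $\beta$ is constant in time when
\begin{equation}\label{eq:nabla}
d\nabla_a/dt_k=[(\cL^k)_+,\nabla_a]\,.
\end{equation}
With rational coefficients there is a unique $S$, equal to $1$ plus non-empty words with coefficients of negative order, such that $\cL=S\partial S^{-1}$. For two waves it is the operator of Section \ref{sec:pre}. In terms of $\widetilde\nabla=S^{-1}\nabla S$, equation \eqref{eq:nabla} reads $d\widetilde\nabla/dt_k=[\partial^k,\widetilde\nabla]$.

\subsection{Invariant local brackets}

Let $\xi=p-q$ and $y=(p+q)/2$. Let $\mathcal K$ be the space of series
\[
\rho(p,q)=\sum_{j\leq n}\rho_j(\xi)y^j\,,\qquad\rho_j\in\xi^{-1}\C[\xi^2]\,.
\]
Expanding in $q^{-1}$, we can write $\rho=a(q)/\xi+\rho_{\rm reg}$, with $a\in\C((q^{-1}))$ and $\rho_{\rm reg}\in\C[\xi]((q^{-1}))$. Let $\rho_\cL$ be the operator obtained by substituting for $p$ and $q$ the left and right multiplications by $\cL$. Define
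\begin{equation}\label{eq:Prho}
P_\rho(Y)=\big[\cL,\rho_\cL([\cL,Y]_+)_-\big]\,.
\end{equation}
The corresponding form is
\begin{equation}\label{eq:betarho}
\beta_\rho=-\Tr(\rho_\cL(\nabla_1)\nabla_2)=-\Tr(\rho_\partial(\widetilde\nabla_1)\widetilde\nabla_2)\,.
\end{equation}
It is skewsymmetric because $\rho(q,p)=-\rho(p,q)$, and invariant by \eqref{eq:nabla}.

\begin{lemma}\label{lem:local}
The bracket $P_\rho$ is local if and only if $\deg a\leq0$. In this case, for a polynomial $\phi$, the Hamiltonian flow of $\Tr\phi(\cL)$ is $[(a\phi')(\cL)_+,\cL]$.
\end{lemma}
\begin{proof}
The contribution of $\rho_{\rm reg}$ is local. We have $(\ad\cL)^{-1}\nabla=Y-\eta$, where $\eta=(\ad\cL)^{-1}[\cL,Y]_-$ has negative order. So the contribution of $a(q)/\xi$ is
\[
(\nabla a(\cL))_--[\cL,(Ya(\cL))_+]_-+[\cL,(\eta\,a(\cL))_+]_-\,.
\]
The first two terms are local, and the third vanishes if $\deg a\leq0$. Suppose that $a=a_nq^n+\dots$ with $n\geq1$ and $a_n\neq0$. Take $Y=\theta_1$ and pair the third term with $\theta_2$. In the result $\Tr([\theta_2,U]\,\eta\,a(\cL))$, the word $\theta_2v_{n-1}v_0\theta_1$ has coefficient $a_n/(\lambda_1+\xi_0)$, where $\xi_0$ is the frequency of $v_0$. So $P_\rho$ is not local. For the last claim take $Y=\phi'(\cL)_+$, for which $\nabla=0$.
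\end{proof}

\begin{proposition}\label{prop:KPinv}
Every local bracket invariant under all $X_k$ is $P_\rho$ for a unique $\rho\in\mathcal K$.
\end{proposition}
\begin{proof}
Let $\beta$ be an invariant form whose lowest degree is $n$. Evaluate $\beta^{[n]}$ on $U=\sum\epsilon_iw(p_i,q_i)$ and $\nabla_a=\theta_ag_a(\partial)$. The coefficient of each cyclic word is a linear function of $g_1(z_1)g_2(z_2)$, that is, a linear form on the polynomials in $z_1,z_2$ over the field $\C(\lambda_1,p_i,q_i)$. By invariance it kills the ideal generated by
\[
\Omega_k=\sum_{i=1}^n(p_i^k-q_i^k)+\sum_{a=1}^2\big((z_a+\lambda_a)^k-z_a^k\big)\,,\qquad k\geq2\,.
\]
At a zero of this ideal, the multisets $\{p_i,z_a+\lambda_a\}$ and $\{q_i,z_a\}$ coincide. If $n\geq2$, this forces $z_1=p_i$ and $z_1+\lambda_1=q_j$ for some $i,j$, which is impossible. So an invariant form is determined by its terms of degree $0$ and $1$. Now let $\beta$ come from a local bracket.

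\emph{Degree $0$.} Here $\Omega_2=2\lambda_1(z_1+\lambda_1-z_2)$. Hence
\[
\beta^{[0]}=-\res_q\rho(p,q)g_1(q)g_2(p)\,,\qquad p=q+\lambda_1\,,
\]
for a unique series $\rho=\sum_{j<0}\rho_j(\xi)y^j$. By locality the $\xi^2\rho_j$ are polynomials, and by skewsymmetry they are odd. So $\rho\in\mathcal K$ and $P_\rho$ is local. Subtracting it, we may assume that $\beta^{[0]}=0$.

\emph{Degree $1$.} For one wave $(p,q)$ the ideal has the two zeros $(z_1,z_2)=(r,p)$ and $(p,r')$, where $r=p+\lambda_2=q-\lambda_1$ and $r'=p+\lambda_1$. They are simple, since $d\Omega_2$ and $d\Omega_3$ are independent there. So the coefficient of $\epsilon\theta_1\theta_2$ is
\[
\Gamma_{p,q}(\nabla_1,\nabla_2)=\gamma(p,q,r)g_1(r)g_2(p)+\gamma'(p,q,r')g_1(p)g_2(r')\,.
\]
By locality $(q-r)(r-p)\gamma$ is a polynomial. The coefficient of $\epsilon\theta_2\theta_1$ is determined by skewsymmetry.

\emph{Degree $2$.} The formula for $\Gamma$ makes sense for rational $g_a$. On the family \eqref{eq:family} we have
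\begin{equation}\label{eq:cand}
\beta=\sum_{i=1}^2\Big(\Gamma_{p_i,q_i}(\widetilde\nabla_1,\widetilde\nabla_2)-\Gamma_{p_i,q_i}(\widetilde\nabla_2,\widetilde\nabla_1)\Big)\,,
\end{equation}
where $\Gamma$ is applied word by word, with $\epsilon_i$ placed in front. Indeed, both sides are invariant and they agree to first order in the $\epsilon_i$, so the argument for $n=2$ applies to their difference. To first order, $\widetilde\nabla=\nabla+\sum_i[\nabla,\epsilon_is_i]$. If $\nabla$ has frequency $\lambda$ and symbol $g(z)$, then $s_i\nabla$ and $\nabla s_i$ have symbols
\[
\frac{g(z)}{z+\lambda-q_i}\qquad\text{and}\qquad\frac{g(z+\xi_i)}{z-q_i}\,.
\]
The left-hand side of \eqref{eq:cand} is the sum of $\beta^{[2]}(w_1,w_2)$, whose denominators depend only on the frequencies, and of the terms coming from $\beta^{[1]}(w_{12})$ and $\beta^{[1]}(w_{21})$. We compare the poles of the two sides.

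The word $\epsilon_1\epsilon_2\theta_1\theta_2$ occurs on the right with coefficient
\[
-\Gamma_{p_1,q_1}(s_2\nabla_1,\nabla_2)+\Gamma_{p_2,q_2}(\nabla_1,\nabla_2s_1)\,.
\]
Only the terms with $\gamma$ have a pole at $\delta=0$. Put $p=p_1$, $t=q_1=p_2$, $q=q_2$. By \eqref{eq:pole}, the residues give
\[
\Gamma_{p,q}(\nabla_1,\nabla_2)=\big(\gamma(p,t,r)+\gamma(t,q,r)\big)g_1(r)g_2(p)\,.
\]
Hence $\gamma'=0$ and $\gamma(p,q,r)=\varrho(p,r)-\varrho(q,r)$, where
\[
\varrho(p,r)=\gamma(p,r+1,r)\in(p-r)^{-1}\C[p,r]\,.
\]

Next take $g_1=g_2=1$ and put $\Delta=p_1+\lambda_2-q_2$. The word $\epsilon_1\theta_1\epsilon_2\theta_2$ occurs on the right with coefficient
\[
\frac{\gamma(p_1,q_1,q_2+\Delta)-\gamma(p_1,q_1,p_2+\Delta)+\gamma(p_2,q_2,q_1-\Delta)-\gamma(p_2,q_2,p_1-\Delta)}{\Delta}\,.
\]
On the left there is no pole at $\Delta=0$. So the symmetric polynomial $\tau(p,r)=\varrho(p,r)+\varrho(r,p)$ satisfies
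\[
\tau(p_1,q_2)+\tau(q_1,p_2)=\tau(p_1,p_2)+\tau(q_1,q_2)\,.
\]
This means that $\tau(p,r)=\phi(p)+\phi(r)$ for a polynomial $\phi$. Replacing $\varrho(p,r)$ by $\varrho(p,r)-\phi(r)$, which does not change $\gamma$, we obtain $\varrho\in\mathcal K$.

Since $\varrho$ is polynomial in $y$, the form $\beta_\varrho$ has no term of degree $0$. By \eqref{eq:betarho}, its coefficient of $\epsilon\theta_1\theta_2$ is $(\varrho(p,r)-\varrho(q,r))g_1(r)g_2(p)$. Therefore $\beta=\beta_\varrho$. The same formulas in degrees $0$ and $1$ show that $\beta_\rho=0$ only for $\rho=0$.
\end{proof}

\subsection{The Jacobi identity}

\begin{lemma}\label{lem:YB}
A local bracket $P_\rho$ is a Poisson structure if and only if
\[
\Theta(p,q,r)=\rho(p,q)\rho(q,r)+\rho(q,r)\rho(r,p)+\rho(r,p)\rho(p,q)
\]
is constant. Here $\Theta$ is expanded in $q^{-1}$ with $p-q$ and $q-r$ fixed.
\end{lemma}
\begin{proof}
For a pseudodifferential operator $A$, let $V_A(S)=-(SAS^{-1})_-S$. A direct computation gives $[V_A,V_B]=-V_{[A,B]}$. For functionals $I_a=\Tr(Y_a\cL)$ we have $V_A(I_a)=-\Tr(A\widetilde\nabla_a)$. By \eqref{eq:Prho}, $\{I_a,-\}=V_{A_a}$ with $A_a=\rho_\partial(\widetilde\nabla_a)$. Differentiating \eqref{eq:betarho} and using skewsymmetry, we get
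\[
\{I_1,\{I_2,I_3\}\}=V_{A_1}V_{A_2}I_3-V_{A_1}V_{A_3}I_2\,,
\]
where the $A_a$ are held fixed on the right. The cyclic sum is therefore $\sum_{\rm cyc}\Tr([A_1,A_2]\widetilde\nabla_3)$. Write $\widetilde\nabla(p,q)$ for the symbol at $q$ of a word of frequency $p-q$ in $\widetilde\nabla$. The part of the cyclic sum with the order $\theta_1,\theta_2,\theta_3$ is then, word by word,
\[
\res_q\Theta(p,q,r)\,\widetilde\nabla_1(p,q)\,\widetilde\nabla_2(q,r)\,\widetilde\nabla_3(r,p)\,.
\]

If $\Theta$ is constant, this is a multiple of $\Tr(\nabla_1\nabla_2\nabla_3)$, which vanishes because the $\nabla_a$ are differential operators. Conversely, suppose that it vanishes. Its part of degree $0$ shows that $\Theta$ is polynomial in $q$. For one wave $(p,q)$ and $\nabla_a=\theta_a$, the coefficient of $\epsilon\theta_1\theta_2\theta_3$ is then $\Theta(q,r,t)-\Theta(p,r,t)$, with $r=q-\lambda_1$ and $t=r-\lambda_2$. So $\Theta$ does not depend on its first argument, and by cyclic symmetry it is constant.
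\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KP}(a)]
By Proposition \ref{prop:KPinv} and Lemmas \ref{lem:local} and \ref{lem:YB}, we must find the non-zero $\rho\in\mathcal K$ with $\deg a\leq0$ and $\Theta$ constant. Let $\rho_n(\xi)y^n$ be the leading term. The coefficient of $q^{2n}$ in $\Theta$ at $p-q=q-r=\xi$ is $\rho_n(\xi)^2-2\rho_n(\xi)\rho_n(2\xi)$, and it must be constant. If $\rho_n$ had degree $e\geq1$, this expression would have degree $2e$. So $\rho_n=a_n/\xi$, and hence $n\leq0$.

The coefficient of $q^{2n}$ in $\Theta$ is now zero, so the constant $\Theta$ is zero. The series $G=1/\rho$ lies in $\xi\,\C[\xi]((y^{-1}))$, and $\Theta=0$ means that $G(p,r)=G(p,q)+G(q,r)$. Differentiating in $p$ at $p=q$, we find $G=F(p)-F(q)$ with $F'=1/a$.

Conversely, let $F'$ have degree $n\geq0$. Then $1/(F(p)-F(q))$ lies in $\mathcal K$, has $a=1/F'$ of degree $-n\leq0$, and satisfies $\Theta=0$. Every polynomial is of the form $(a\phi')_+$, so by Lemma \ref{lem:local} all $X_k$ are Hamiltonian. Comparison with \eqref{eq:LM} shows that $K$ corresponds to $F=z^N$.

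Finally, we have
\[
\frac1{F(p)-F(q)}=\frac{a(y)}{\xi}+\frac{\xi}{24}\Big(a''-\frac{2a'^2}{a}\Big)(y)+O(\xi^3)\,.
\]
Suppose that the structures attached to $a$ and $b$ are compatible and not proportional. Their sum is the structure attached to $a+b$, so
\[
0=\frac{a'^2}{a}+\frac{b'^2}{b}-\frac{(a'+b')^2}{a+b}=\frac{(a'b-ab')^2}{ab(a+b)}\,.
\]
Then $a/b$ is constant, a contradiction.
\end{proof}

\subsection{Symmetries and integrals of motion}

\begin{proof}[Proof of Theorem \ref{thm:KP}(b)]
Let $Z$ be a common symmetry, and write $Z^{[0]}(\cL)=\phi(\partial)$ with $\phi\in z^{-1}\C[[z^{-1}]]$. The derivation $E_\phi(\cL)=\phi(\cL)$ satisfies
\[
[E_\phi,X_k](\cL)=[(k\cL^{k-1}\phi(\cL))_+,\cL]\,.
\]
In particular it commutes with $X_2$. So the linear part of $Z-E_\phi$ is diagonal on waves by Lemma \ref{lem:eigen}, and it commutes with all $X_k^{[1]}$. Hence $[E_\phi,X_k]$ has zero linear part for all $k$, which forces $\phi=0$.

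By Lemma \ref{lem:cocycle}, $f(p,q)=\psi(p)-\psi(q)$ for a polynomial $\psi$. Subtracting a combination of the $X_j$, we may assume that $Z^{[1]}=0$. The lowest term of $Z$, evaluated on $n\geq2$ generic waves, is then an eigenvector of the kind excluded by Lemma \ref{lem:eigen}. So $Z=0$.

The linear parts of the $\tint h_j$ span all linear functionals. It is therefore enough to consider an integral of motion whose lowest term has degree $n\geq2$. The symbol of this term is a polynomial on the hyperplane $\sum_i(p_i-q_i)=0$, and it is killed by $\sum_i(p_i^2-q_i^2)$. This last polynomial is non-zero on the hyperplane, so the lowest term vanishes.
\end{proof}

\end{document}
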